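# A short proof of the Schauder estimates for degenerate or singular elliptic equations with DMO coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Jeon and Vita proved boundary $C^k$ estimates for the conormal problem $-\operatorname{div}(x_n^\alpha A\nabla u)=\operatorname{div}(x_n^\alpha g)$, $\alpha>-1$, under an $L^1$ Dini mean oscillation (DMO) condition. We give a short, self-contained proof based on energy estimates and a telescoping sum. It needs no weak type $(1,1)$ inequality, no excess decay and no approximation of the coefficients.

## 1. Introduction

### The theorem

Fix $n\ge2$ and $\alpha>-1$, and let $d\mu=x_n^\alpha\,dx$ on $\mathbb R^n_+=\{x_n>0\}$. For an open set $O\subset\mathbb R^n$ put $O^+=O\cap\mathbb R^n_+$. We write $\operatorname{div}_\alpha F=0$ in $O^+$ if
$$\int_{O^+}F\cdot\nabla\phi\,d\mu=0\qquad\text{for all }\phi\in C_c^\infty(O).$$
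This includes the weak conormal condition on $O\cap\{x_n=0\}$. A matrix $A$, not necessarily symmetric, is *$\lambda$-elliptic* if $A\xi\cdot\xi\ge\lambda|\xi|^2$ for all $\xi$ and $|A|\le1/\lambda$.

For $x\in\mathbb R^n_+$ let $D=D_r(x)=B_r(x)^+$ and $\theta D=D_{\theta r}(x)$. Let $f_D$ be the $\mu$-average of $f$ over $D$, and set
$$\|f\|_{p,D}=\Big(\frac1{\mu(D)}\int_D|f|^p\,d\mu\Big)^{1/p},\qquad |f|_{m,D}=\sum_{i=0}^m r^i\sup_D|\nabla^if|.$$

Let $\omega\ge0$ be a Dini function, that is, $\int_0^1\omega(t)\,dt/t<\infty$. We do not assume that $\omega$ is monotone. The function
$$\sigma_\omega(r)=r+\int_0^1\min\{1,r/t\}\,\omega(t)\,\frac{dt}t$$
is increasing and concave, and tends to $0$ as $r\to0$.

For $f$ defined on $B_R^+$, let $[f]_\omega$ be the least constant such that $\|f-f_D\|_{1,D}\le[f]_\omega\,\omega(r)$ for all $D=D_r(x)$ with $B_r(x)\subset B_R$. Put
$$\|f\|_{*}=\|f\|_{C^{k-1}(B_R^+)}+\sum_{|\beta|=k-1}[\partial_{x'}^\beta f]_\omega ,$$
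where the sum contains only tangential derivatives. The $C^{k,\sigma}$ norm of $u$ is its $C^k$ norm plus $\sup_{x\ne y}|\nabla^ku(x)-\nabla^ku(y)|/\sigma(|x-y|)$.

**Theorem.** *Let $k\ge1$, $0<\rho<R\le1$ and $0<\gamma<1$. Let $A,g\in C^{k-1}(\overline{B_R^+})$, where $A$ is $\lambda$-elliptic and $\|A\|_*\le L$. Suppose that $u\in H^1(B_R^+,\mu)$ solves*
$$\operatorname{div}_\alpha(A\nabla u+g)=0\quad\text{in }B_R^+,\tag{1}$$
*and that $\|u\|_{L^2(B_R^+,\mu)}+\|g\|_*\le1$. Then $u\in C^k(\overline{B_\rho^+})$, the condition $(A\nabla u+g)_n=0$ holds pointwise on $B_\rho\cap\{x_n=0\}$, and*
$$\|u\|_{C^{k,\sigma}(B_\rho^+)}\le C,\qquad 
\sigma(r)=\begin{cases}\sigma_\omega(r),&k=1,\\ \sigma_\omega(r)+r^\gamma+\tau(r),&k\ge2.\end{cases}$$
*Here $\tau$ is any nondecreasing modulus of continuity for $\nabla^{k-1}A$ and $\nabla^{k-1}g$. The constant $C$ depends only on $n,\alpha,\lambda,\omega,k,L,\rho,R,\gamma$.*

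By linearity, the normalization of $(u,g)$ is no restriction. The modulus $\tau$ exists by uniform continuity and need not be Dini. Taking $R=1$, first with $\rho=\gamma=1/2$ and then with $\rho\uparrow1$, gives the main theorem of Dong, Jeon and Vita [DJV, Theorem 1.4].

**Remark on the modulus.** The statement in [DJV] lists only $n,\lambda,\omega,k,\alpha,L$ as the parameters of $\sigma$ and $C$. This is what we prove for $C$, and for $\sigma$ when $k=1$. For $k\ge2$, however, $\sigma$ must also be allowed to depend on $\tau$. To see this, take
$$A=I,\qquad u_m=m^{-k}\sin(mx_n),\qquad g_m=-\nabla u_m .$$
Then (1) holds. The norms $\|u_m\|_{L^2(\mu)}+\|g_m\|_*$ are bounded, because the tangential derivatives of $g_m$ vanish. But the functions $\partial_n^ku_m$ are not equicontinuous.

If *all* derivatives of order $k-1$ of $A$ and $g$ have bounded seminorm $[\,\cdot\,]_\omega$, the proof of (10) below gives $\tau\le C\sigma_\omega$ on smaller half-balls. In that case $\tau$ can be dropped.

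### Earlier proofs

For $\alpha=0$ and $k=1$, the interior estimate is due to Dong and Kim [DK], and the conormal estimate to Dong, Lee and Kim [DLK]. For $\alpha>-1$ and Hölder data, the estimates are due to Sire, Terracini and Vita [STV] and to Terracini, Tortone and Vita [TTV].

I know of two proofs in the weighted DMO setting. One is the original proof in [DJV]. The other is its extension by Dong and Jeon [DJ] to parabolic systems with partially DMO coefficients, a generality not considered here. Both use:

1. a weighted weak type $(1,1)$ estimate, proved by a Calderón–Zygmund decomposition in a space of homogeneous type;
2. a Campanato iteration for an $L^p$ excess with $p<1$, which has different definitions near and away from the boundary that must then be matched;
3. the interior theory for partially DMO coefficients, as in [DX];
4. the a priori assumption that $\nabla u$ is bounded, which is removed by approximation.

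Both also quote boundary estimates for the frozen equation from [DP]. For $k\ge2$, [DJV] further uses the Hölder theory of [TTV].

### What is new

The proof below uses none of items 1–4 and quotes no regularity theorem for weighted equations. It rests on two observations.

Freeze the coefficients on concentric balls of radii $r_j=4^{-j}r_0$. Write $\nabla u=V_j+W_j$, where $V_j$ is the gradient of a solution of the frozen equation and $W_j$ is generated by the freezing error $f_j$. The hypothesis gives summable control of $f_j$ only in $L^1$. Bounding $W_j$ by the $L^1$ norm of $f_j$ is what requires item 1.

* **We estimate $V_j-V_{j+1}$ instead.** Apart from a change in the frozen constants, its source lies in an annulus, and we need its values only near the centre. So no singular integral appears, and a short duality argument gives the bound by the $L^1$ norm.
* **For $W_j$ the energy estimate is then enough.** It only shows that the $W_j$ are square summable. But $W_j$ enters the estimate for $V_j-V_{j+1}$ multiplied by the $L^2$ oscillation of the data, which is also square summable.

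The argument applies directly to the weak solution and is the same at every point, whatever its distance to the boundary. For $k=1$ it also gives a slightly better modulus: $\sigma_\omega$ is the endpoint $\beta=1$ of the moduli
$$r^\beta+\int_0^r\frac{\omega(t)}t\,dt+r^\beta\int_r^1\frac{\omega(t)}{t^{1+\beta}}\,dt,\qquad\beta<1,$$
obtained in [DJV, DJ].

Several ingredients are borrowed. Telescoping frozen solutions is the method of Wang [W] for Dini continuous data; see also Li [Li]. Duality against an adjoint solution is used in [DK, DJV] to verify Hörmander's condition, and a different duality approach to Hölder estimates appears in [SSWW]. Summing quadratic errors under a square-Dini condition is familiar from Maz'ya and McOwen [MM]. The flux formula (4) is used in [DP], and the induction on $k$ follows [TTV, DJV].

## 2. Standard tools

We have $\mu(D_r(x))\simeq r^n(r+x_n)^\alpha$. Hence intersecting sets $D_r(x)$ and $D_s(y)$ with comparable radii have comparable measures. We use this without comment.

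**Interior regularity.** The only regularity theorem we quote is the following classical one ([GT, Theorem 8.10] combined with Sobolev embedding). Let $v\in H^1(B)$ solve $\operatorname{div}(a\nabla v+H)=0$ in a ball $B$, with $a$ and $H$ smooth and $a$ uniformly elliptic. Then $v$ is smooth and
$$\|\nabla v\|_{C^m(\frac12B)}\le C\big(\|\nabla v\|_{L^2(B)}+\|H\|_{C^{m+n+1}(B)}\big).$$
The constant depends on $m$, $n$, the radius, the ellipticity and $\|a\|_{C^{m+n+1}(B)}$.

**Tangential derivatives.** Any $\phi\in H^1(O^+,\mu)$ that vanishes outside a compact subset of $O$ is an admissible test function. Indeed, one can approximate it by $\phi(x',\max\{x_n,t\})$ along a sequence $t\to0$ with $t^{1+\alpha}\|\phi(\cdot,t)\|_{H^1}^2\to0$, and then mollify.

Let $A$ be $\lambda$-elliptic, and let $v\in H^1(O^+,\mu)$ satisfy $\operatorname{div}_\alpha F=0$, where $F=A\nabla v+G$ and $G\in L^2(\mu)$. Testing with $\zeta^2v$, $\zeta\in C_c^\infty(O)$, gives Caccioppoli's inequality
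$$\int\zeta^2|\nabla v|^2d\mu\le C\int\big(|\nabla\zeta|^2v^2+\zeta^2|G|^2\big)\,d\mu.\tag{2}$$
Since $\mu$ is invariant under tangential translations, (2) applies to tangential difference quotients. So suppose that $i<n$, $\partial_iA$ is bounded and $\partial_iG\in L^2(\mu)$. Then $\partial_iv\in H^1(O_1^+,\mu)$ for every $O_1\Subset O$, and
$$\operatorname{div}_\alpha\big(A\nabla\partial_iv+\partial_iG+(\partial_iA)\nabla v\big)=0\quad\text{in }O_1^+.\tag{3}$$

**The normal derivative.** Suppose also that $O$ is a ball or a coordinate cube centred on $\{x_n=0\}$, and that $h=\sum_{i<n}\partial_iF_i\in L^2(\mu)$. Then
$$F_n(x',t)=-t^{-\alpha}\!\int_0^ts^\alpha h(x',s)\,ds,\qquad
\partial_nF_n(x',t)=-h(x',t)+\alpha\!\int_0^1s^\alpha h(x',st)\,ds.\tag{4}$$
For the first formula, test with $\int_{x_n}^\infty\psi(x',s)\,ds$, where $\psi\in C_c^\infty(O^+)$, and use Fubini's theorem. The second follows by differentiation. Since $a_{nn}\ge\lambda$, we can recover $\partial_nv$ from
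$$\partial_nv=\frac1{a_{nn}}\Big(F_n-G_n-\sum_{i<n}a_{ni}\partial_iv\Big).\tag{5}$$

## 3. Constant coefficients

In this section $S$ and $S'$ are constant $\lambda$-elliptic matrices. Constants depend only on $n,\alpha,\lambda$ and the number of derivatives being estimated.

The first lemma says that smooth data give smooth solutions. This is known (compare [STV, DP, TTV]), and we include a proof for completeness.

**Lemma 1.** *For every $m$ there are $N$ and $C$ with the following property. Let $D=D_r(x)$, let $G$ be smooth on $D$ with all derivatives bounded, and let $v\in H^1(D,\mu)$ solve $\operatorname{div}_\alpha(S\nabla v+G)=0$ in $D$. Then*
$$|\nabla v|_{m,\frac12D}\le C\big(\|\nabla v\|_{2,D}+|G|_{N,D}\big).$$

*Proof.* Scale so that $r=1$, and fix $y\in\frac12D$. Put $c=1/(4\sqrt n)$ and $Q_s=(-s,s)^{n-1}\times(0,s)$. If $y_n\ge c$, the estimate at $y$ follows from interior regularity in $B_{c/2}(y)$, with $a(z)=(z_n/y_n)^\alpha S$. If $y_n<c$, then $y\in(y',0)+Q_c$ and $(y',0)+Q_{2c}\subset D$.

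After rescaling, it therefore suffices to bound $\|\nabla v\|_{C^m(Q_1)}$ for a solution in $Q_2$ with $\|\nabla v\|_{L^2(Q_2,\mu)}+\|G\|_{C^N(Q_2)}\le1$. For given $m$, the argument uses only finitely many derivatives of $G$, and this determines $N$.

For $0<t\le1$ let
$$p_l(t)=\max_{|\beta|\le l}\ \sup_{x'\in(-1,1)^{n-1}}|\partial_{x'}^\beta\nabla v(x',t)|.$$
Interior regularity gives $p_l(1)\le C$. Repeated use of (2) and (3), followed by Sobolev embedding in $x'$, gives $\int_0^1p_l^2\,t^\alpha dt\le C$. Hence $\int_0^1p_l\,t^\alpha dt\le C$.

Now estimate $\partial_{x'}^\beta\partial_iv$, $i<n$, by integrating its normal derivative from $t$ to $1$. Estimate $\partial_{x'}^\beta F_n$ by (4), where $F=S\nabla v+G$. By (5),
$$p_l(t)\le C\Big(1+\int_t^1p_{l+1}(s)\,ds+t^{-\alpha}\int_0^ts^\alpha p_{l+1}(s)\,ds\Big).\tag{6}$$
With the integral bound, this gives $p_l(t)\le Ct^{-\max\{\alpha,0\}}$ for every $l$. Moreover, if $p_{l+1}(t)\le Ct^{-b}$ with $0<b\le\alpha$, then (6) gives $p_l(t)\le Ct^{-\max\{b-1/2,\,0\}}$. So after finitely many steps each $p_l$ is bounded.

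Finally, suppose that $\partial_n^j\partial_{x'}^\beta\nabla v$ is bounded on $Q_1$ for every $\beta$, as we have just shown for $j=0$. This includes a bound for $\partial_n^{j+1}\partial_{x'}^\beta\partial_iv$ when $i<n$. The second formula in (4) bounds $\partial_n^{j+1}\partial_{x'}^\beta F_n$, and then (5) bounds $\partial_n^{j+1}\partial_{x'}^\beta\partial_nv$. Induction on $j$ completes the proof. ∎

Let $H_0$ be the closure of $C_c^\infty(B_1)$ in $H^1(B_1^+,\mu)$. By the Poincaré inequality in the $x_1$ direction, $\|\nabla w\|_{L^2(\mu)}$ is an equivalent norm on $H_0$. Given a vector field $f\in L^2(B_1^+,\mu)$, the Lax–Milgram lemma yields a unique $w\in H_0$ with $\operatorname{div}_\alpha(S\nabla w+f)=0$ in $B_1^+$. Put $T_Sf=\nabla w$. As operators on $L^2(B_1^+,\mu)$,
$$\|T_S\|\le\lambda^{-1},\qquad\|T_S-T_{S'}\|\le\lambda^{-2}|S-S'|,\qquad T_S^*=T_{S^T}.\tag{7}$$
The first is the energy estimate. The second follows from $T_S-T_{S'}=T_S(S-S')T_{S'}$. For the third, both $\int T_Sf\cdot\Phi\,d\mu$ and $\int f\cdot T_{S^T}\Phi\,d\mu$ equal $-\int(ST_Sf)\cdot T_{S^T}\Phi\,d\mu$.

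**Lemma 2.** *Let $D=D_r(x)$ with $B_{2r}(x)\subset B_1$. If $f\in L^2(\mu)$ vanishes outside $D\setminus\frac14D$, then*
$$\|T_Sf\|_{2,\frac18D}\le C\|f\|_{1,D}.$$

*Proof.* Put $\Phi=\mathbf 1_{\frac18D}T_Sf$ and $\nabla\varphi=T_{S^T}\Phi$. If $y\in D\setminus\frac14D$, then $\Phi$ vanishes on $D_{r/8}(y)$, so $\operatorname{div}_\alpha(S^T\nabla\varphi)=0$ there. Lemma 1 and (7) give $|\nabla\varphi(y)|\le C\mu(D)^{-1/2}\|\Phi\|_{L^2(\mu)}$. Therefore
$$\|\Phi\|_{L^2(\mu)}^2=\int T_Sf\cdot\Phi\,d\mu=\int f\cdot\nabla\varphi\,d\mu\le C\mu(D)^{1/2}\|f\|_{1,D}\|\Phi\|_{L^2(\mu)}.\qquad∎$$

## 4. Proof of the theorem for $k=1$

Write $\sigma=\sigma_\omega$. Let $0<r_0\le(R-\rho)/8$ be a radius that will be chosen in Step 3. Until then, all constants are independent of $r_0$. Fix $x\in B_{\rho+r_0}^+$, and for $j\ge0$ set
$$r_j=4^{-j}r_0,\qquad D_j=D_{r_j}(x),\qquad A_j=A_{D_j},\qquad g_j=g_{D_j},\qquad\omega_j=\int_{r_j}^{2r_j}\omega(t)\frac{dt}t .$$
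The matrices $A_j$ are $\lambda$-elliptic. No constant below depends on $x$ or $j$. By the definition of $\sigma$,
$$\sum_{i\ge j}\omega_i+r_j\sum_{i<j}\frac{\omega_i}{r_i}\le2\sigma(r_j).\tag{8}$$

### Step 1. Oscillation of the data

Define the function $\delta_j=|A-A_j|+|g-g_j|$. For $r_j<t<2r_j$ we have
$$\|A-A_j\|_{1,D_j}\le2\|A-A_{D_t(x)}\|_{1,D_j}\le C\omega(t),$$
and likewise for $g$. Integrating against $dt/t$ gives the first of the following bounds. The other two follow from it, using $\delta_j\le C$ for the second:
$$\|\delta_j\|_{1,D_j}\le C\omega_j,\qquad\|\delta_j\|_{2,D_j}\le C\sqrt{\omega_j},\qquad|A_j-A_{j+1}|+|g_j-g_{j+1}|\le C\omega_j.\tag{9}$$

We also have
$$\sup_{D_j}\delta_j\le C\sigma(r_j).\tag{10}$$
Indeed, let $y\in D_j$. Summing the last bound in (9), with centre $y$ in place of $x$, gives $|A(y)-A_{D_{r_j}(y)}|\le C\sigma(r_j)$. For $2r_j<t<4r_j$, both $A_{D_{r_j}(y)}$ and $A_j$ lie within $C\omega(t)$ of $A_{D_t(x)}$. Integrating in $t$ shows that they differ by at most $C\sigma(r_j)$. The same argument applies to $g$.

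### Step 2. Comparison of consecutive frozen solutions

Write $T_j=T_{A_j}$, and define
$$f_j=\big((A-A_j)\nabla u+g-g_j\big)\mathbf 1_{D_j},\qquad W_j=T_jf_j,\qquad V_j=\nabla u-W_j .$$
Then $V_j$ is the gradient of a function in $H^1(D_j,\mu)$, and by (1),
$$\operatorname{div}_\alpha(A_jV_j+g_j)=0\quad\text{in }D_j.\tag{11}$$
Put $K_j=1+\|\nabla u\|_{2,D_j}$, so that $K_{j+1}\le CK_j$. By (7) and Lemma 1,
$$\|W_j\|_{2,D_j}\le C\|f_j\|_{2,D_j}\le CK_j,\qquad|V_j|_{m,\frac12D_j}\le C_mK_j\quad\text{for all }m.\tag{12}$$

The key estimate is
$$|V_j-V_{j+1}|_{1,D_{j+2}}\le C\big(\|f_j\|_{1,D_j}+\omega_jK_j\big).\tag{13}$$
To prove it, write
$$V_j-V_{j+1}=(T_{j+1}-T_j)f_{j+1}+T_j\big(f_{j+1}-f_j\mathbf 1_{D_{j+1}}\big)-T_j\big(f_j\mathbf 1_{D_j\setminus D_{j+1}}\big).$$
On $D_{j+1}$ we have $f_{j+1}-f_j=(A_j-A_{j+1})\nabla u+g_j-g_{j+1}$. So by (7) and (9), the first two terms have norm $\|\cdot\|_{2,D_j}$ at most $C\omega_jK_j$. Lemma 2 applies to the third term. Since $\frac18D_j=\frac12D_{j+1}$, we obtain
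$$\|V_j-V_{j+1}\|_{2,\frac12D_{j+1}}\le C\big(\|f_j\|_{1,D_j}+\omega_jK_j\big).$$
By (11), in $\frac12D_{j+1}$ we have
$$\operatorname{div}_\alpha\big(A_j(V_j-V_{j+1})+G\big)=0,\qquad G=(A_j-A_{j+1})V_{j+1}+g_j-g_{j+1}.$$
By (9) and (12), $|G|_{N,\frac12D_{j+1}}\le C\omega_jK_j$. Lemma 1 on $\frac12D_{j+1}$ now gives (13).

### Step 3. The gradient is bounded

Put $\varepsilon=\sigma(r_0)$. By (8) and (10), $\sum_j\omega_j\le2\varepsilon$ and $\delta_j\le C\varepsilon$ on $D_j$. For $j\ge1$ define
$$M_j=1+\sup_{D_j}|V_{j-1}|,\qquad E_j=\|W_{j-1}\|_{2,D_j}.$$
These numbers are finite by (12). Since $\nabla u=V_{j-1}+W_{j-1}$, we have
$$K_j\le M_j+E_j,\qquad|f_j|\le\delta_j\,(M_j+|W_{j-1}|)\quad\text{on }D_j.$$
By (12) and (9),
$$E_{j+1}\le C\|f_j\|_{2,D_j}\le C\sqrt{\omega_j}\,M_j+C\varepsilon E_j.\tag{14}$$
By (9) and the Cauchy–Schwarz inequality, $\|f_j\|_{1,D_j}\le C\omega_jM_j+C\sqrt{\omega_j}\,E_j$. Since $\omega_j\le C\sqrt{\omega_j}$, estimate (13) gives
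$$M_{j+2}-M_{j+1}\le\sup_{D_{j+2}}|V_{j+1}-V_j|\le C\omega_jM_j+C\sqrt{\omega_j}\,E_j.\tag{15}$$

For $J\ge2$ let $M=\max_{1\le j\le J}M_j$ and $E=\big(\sum_{j=1}^JE_j^2\big)^{1/2}$. Take the $\ell^2$ norm in (14), and sum (15) using the Cauchy–Schwarz inequality. This yields
$$E\le E_1+C\sqrt\varepsilon\,M+C\varepsilon E,\qquad M\le M_1+M_2+C\varepsilon M+C\sqrt\varepsilon\,E.$$
Now fix $r_0$ so small that $C(\varepsilon+\sqrt\varepsilon)\le\frac12$. Adding the two inequalities and using (12), we get
$$M+E\le2(M_1+M_2+E_1)\le CK_0 .$$
Caccioppoli's inequality (2) gives $K_0\le C$. As $J$ is arbitrary, $K_j\le C$ for all $j$. This holds for every centre $x\in B_{\rho+r_0}^+$, so Lebesgue's differentiation theorem gives
$$|\nabla u|\le C\quad\text{a.e. in }B_{\rho+r_0}^+ .$$
Since $\|u\|_{L^2(\mu)}\le1$, we also have $|u|\le C$ there.

### Step 4. The modulus of continuity

Now let $x\in B_\rho^+$. Then $D_0\subset B_{\rho+r_0}^+$, so $|f_j|\le C\delta_j$. By (9) and (10), estimates (13) and (12) become
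$$|V_j-V_{j+1}|_{1,D_{j+2}}\le C\omega_j,\qquad\|W_j\|_{2,D_j}\le C\sigma(r_j).$$
Hence $P(x)=\lim_jV_j(x)$ exists and $|P(x)|\le C$. Telescoping gives
$$|V_j(x)-P(x)|\le C\sum_{i\ge j}\omega_i,\qquad\sup_{D_{j+1}}|\nabla V_j|\le C+C\sum_{i<j}\frac{\omega_i}{r_i}.$$
By (8), it follows that $|V_j-P(x)|\le C\sigma(r_j)$ on $D_{j+1}$. Adding $W_j$, we obtain
$$\|\nabla u-P(x)\|_{2,D_{r_{j+1}}(x)}\le C\sigma(r_j)\qquad(x\in B_\rho^+,\ j\ge0).\tag{16}$$
In particular, $P=\nabla u$ at Lebesgue points.

Let $x,y\in B_\rho^+$ with $r_{j+3}<|x-y|\le r_{j+2}$. Then $D_{r_{j+2}}(y)$ lies in both $D_{r_{j+1}}(x)$ and $D_{r_{j+1}}(y)$. So (16) and the concavity of $\sigma$ give
$$|P(x)-P(y)|\le C\sigma(r_j)\le C\sigma(|x-y|).$$
For $|x-y|>r_2$ the same bound follows from $|P|\le C$. Thus $u\in C^1(\overline{B_\rho^+})$ and $\|u\|_{C^{1,\sigma}(B_\rho^+)}\le C$.

### Step 5. The boundary condition

The field $F=A\nabla u+g$ is continuous on $\overline{B_\rho^+}$. Test (1) with $\zeta(x')\max\{1-x_n/t,0\}$, where $\zeta\in C_c^\infty(\{|x'|<\rho\})$ and $t$ is small. This gives
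$$\frac1t\int_{\{0<x_n<t\}}F_n\zeta\,d\mu=O(t^{1+\alpha}).$$
Divide by $t^\alpha$ and let $t\to0$ to obtain $\int F_n(x',0)\zeta(x')\,dx'=0$. Hence $F_n(x',0)=0$ for $|x'|<\rho$. This proves the theorem for $k=1$.

## 5. Proof of the theorem for $k\ge2$

Assume the theorem for some $k\ge1$, for all Dini functions and all radii. Let $A,g,u$ satisfy its hypotheses for $k+1$. Thus $\tau$ is a modulus of continuity for $\nabla^kA$ and $\nabla^kg$, and $\sigma=\sigma_\omega+r^\gamma+\tau$. Put $R'=(\rho+R)/2$.

**A preliminary bound.** The derivatives of order $k-1$ of $A$ and $g$ are Lipschitz. So the case $k$ applies with the Dini function $t\mapsto t$ and the modulus $Cr$. It gives the boundary condition and the Hölder bound
$$\|u\|_{C^{k,\gamma}(B_{R'}^+)}\le C .$$

**Tangential derivatives.** Let $i<n$. By (3), $\partial_iu\in H^1(B_{R'}^+,\mu)$ solves (1) in $B_{R'}^+$ with $g$ replaced by $\tilde g=\partial_ig+(\partial_iA)\nabla u$. We have $\|\tilde g\|_{C^{k-1}}\le C$. For $|\beta|=k-1$, the Leibniz rule gives
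$$\partial^\beta\tilde g=\partial^\beta\partial_ig+(\partial^\beta\partial_iA)\nabla u+\big(\text{terms bounded in }C^{0,\gamma}\big).$$
So $\partial^\beta\tilde g$ has modulus of continuity $C(\tau(r)+r^\gamma)$. If $\partial^\beta$ is tangential, its mean oscillation on $D=D_r(x)$ is at most $C(\omega(r)+r^\gamma)$. For the product term, this follows from
$$|ab-a_D\,b(x)|\le|a-a_D|\,|b|+|a_D|\,|b-b(x)|$$
with $a=\partial^\beta\partial_iA$ and $b=\nabla u$.

Apply the case $k$ to $\partial_iu$ with the Dini function $\tilde\omega(t)=\omega(t)+t^\gamma$. Since $\sigma_{\tilde\omega}(r)\le\sigma_\omega(r)+Cr^\gamma$, we get
$$\|\partial_iu\|_{C^{k,\sigma}(B_\rho^+)}\le C\qquad(i<n).$$

**The normal derivative.** Let $F=A\nabla u+g$. For $i<n$, the field $\partial_iF=A\nabla\partial_iu+\tilde g$ is bounded in $C^{k-1,\sigma}(B_\rho^+)$. For $0<s<1$, the map $x\mapsto(x',sx_n)$ sends $B_\rho^+$ into itself and does not increase distances. So the second formula in (4) bounds $\partial_nF_n$ in $C^{k-1,\sigma}(B_\rho^+)$.

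Thus $F_n$ is bounded in $C^{k,\sigma}(B_\rho^+)$. The same is true of $A$, $g$, $1/a_{nn}$ and $\partial_iu$ for $i<n$. By (5), it is also true of $\partial_nu$. Hence $\|u\|_{C^{k+1,\sigma}(B_\rho^+)}\le C$, with $C$ independent of $\tau$. This completes the induction and the proof of the theorem. ∎
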